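# Full classical order for explicit exponential Runge–Kutta methods of any order, without a CFL condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cano and Moreta removed the order reduction of explicit exponential Runge–Kutta methods in semilinear initial boundary value problems by adding boundary terms. Their theorem reaches order four and, beyond the first level of correction, assumes a CFL condition. We construct boundary terms that restore the classical order $p$ of every such method, for every $p$, with no relation between the time step and the mesh width. The corrected scheme is a one-step method with the original number of stages, and it allows arbitrary step sizes. We also prove an order barrier for corrections that use only the data of the problem.

## 1. Introduction

Consider

$$
u_t=Au+f(t,x,u)\ \text{ in }\Omega,\qquad Bu=g(t)\ \text{ on }\partial\Omega,\qquad 0\le t\le T. \tag{1}
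$$

Write $k$ for the time step and $h$ for the mesh width. Let $\varepsilon_h$ be the consistency error of the space discretization, and $\eta_h\le C\varepsilon_h$ the error of its elliptic projection.

### Previous results

Cano and Moreta [1, Theorem 4 of the arXiv version] add $q\in\{1,2,3\}$ levels of boundary terms to an explicit exponential Runge–Kutta (EERK) method. For constant steps they prove the maximum-norm bounds

- $O(k^q+\varepsilon_h)$, if the classical order is at least $q$;
- $O(k^{q+1}+k\varepsilon_h+\eta_h)$, if the classical order is at least $q+1$, and a parabolic bound and further conditions on the nonlinearity hold.

For $q=2,3$, numerical differentiation errors must be added, and the theorem assumes $k\le Ch^\gamma$. Here $\gamma$ is the order of the space derivative being approximated. Time derivatives are approximated from earlier steps.

In [2] they remove the CFL condition for $q=2$ when the weights satisfy $\sum_i b_i=\varphi_1$. The journal version also avoids differentiation in space in many cases with $q=3$, but not in general. For Lawson methods, the technique of Cano and Reguera [3] needs a CFL condition from local order three on.

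Arbitrary order is known for linear problems [4, 5]. For semilinear problems, the correction of Arranz-Simón and Ostermann [5] gives the stiff order [6], which can be lower than the classical order. Arbitrary order is also available for other families, such as exponential multistep methods [7] and splitting methods for Schrödinger equations [8, 9]. I know of no earlier result that restores the classical order of a general EERK method for (1) beyond order four, even under a CFL condition.

### New results

**Theorem 1** gives, for every EERK method of classical order $p$, the error bound

$$
O(k^p+\eta_h+h^{r+1}),
$$

where the interpolation degree $r$ may be taken as large as the smoothness of $u$ allows. It improves on [1–3] as follows.

1. The order $p$ is arbitrary, and no stiff order conditions or simplifying assumptions are needed.
2. There is no CFL condition.
3. The scheme is a one-step method. With $p$ levels of correction it allows any step sequence and needs no parabolic bound.
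4. The consistency error $\varepsilon_h$ does not appear.
5. Hypothesis (A8) of [1], and the bound on $A_0^{-1}f_uA_0$ assumed there, are not needed.

**Theorem 2** shows that the dependence of our corrections on the numerical solution cannot in general be avoided. For example, corrections built from the data alone cannot give any Lawson method an order above two.

The form of the boundary terms comes from [1, 4]. The new ingredient is how they are evaluated. We differentiate the computed stage sources on a stencil whose width is tied to $k$, so that all correction terms together have Lipschitz constant $O(k)$, uniformly in $h$.

Related ideas for other integrators are advancing the boundary values by the method itself [10] and using space derivatives of the numerical solution in stage boundary values [11]. We also use three standard tools: local polynomial reproduction [12], comparison with the elliptic projection [13], and summation by parts [6].

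## 2. Setting

### The problem

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. The unknown may be scalar or vector valued. Write $C^n=C^n(\overline\Omega)$, with norm $\|\cdot\|_n$.

The operator $A$ is a linear differential operator of order $m\ge1$ with smooth coefficients. The boundary operator $B$ is a linear differential operator of order $\mu\ge0$ with bounded coefficients on $\partial\Omega$. Neither depends on $t$. The function $f$ is smooth, although only finitely many of its derivatives are used. We usually omit the argument $x$.

**(B)** There is a function $\Phi(t,x,v,y)$, Lipschitz in $(v,y)$ on bounded sets uniformly in $t$ and $x$, such that
$$Bf(t,w)=\Phi(t,w,Bw)\quad\text{on }\partial\Omega,\qquad\text{for all }w\in C^\mu .$$

At Dirichlet points take $\Phi=f(t,y)$. At points where $Bw=\sigma w+\mathbf n\cdot\nabla w$, take
$$\Phi=\sigma f(t,v)+\mathbf n\cdot\nabla_xf(t,v)+f_u(t,v)(y-\sigma v).$$
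Thus (B) holds for Dirichlet, Neumann, Robin and mixed conditions.

### The space discretization

We use the framework of [1]. Let $\Omega_h\subset\overline\Omega$ and $\Gamma_h\subset\partial\Omega$ be finite sets. Functions on them carry the maximum norm $\|\cdot\|$. The operator $P_h$ restricts functions to $\Omega_h$, and boundary functions are tacitly restricted to $\Gamma_h$.

Matrices $A_h,C_h,D_h$ define the elliptic projection $R_h$ by

$$
A_hR_hw+C_hBw=P_hAw+D_hBAw. \tag{2}
$$

Put $E_h=P_h-R_h$. We assume the following, with $M$ independent of $h$.

- **(H0)** Every point of $\Omega$ is within distance $Mh$ of $\Omega_h$.
- **(H1)** $A_h$ is invertible, $\|A_h^{-1}C_h\|\le M$, $\|D_h\|\le M$, and $\|e^{tA_h}\|\le M$ for $0\le t\le T$.
- **(H2)** For some integer $\zeta\ge m+\mu$, we have $\|E_hw\|\le\eta_h\|w\|_\zeta$ for all $w\in C^\zeta$.

Condition (H0) says that $h$ is a mesh width. Conditions (H1) and (H2) are part of the hypotheses of [1], with the space $Z$ there equal to $C^\zeta$, as in all its examples.

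Only part (b) of Theorem 1 uses the parabolic bound of [1]:

$$
\Big\|kA_h\sum_{j=1}^{n-1}e^{jkA_h}\Big\|\le M\qquad(nk\le T). \tag{P}
$$

### The methods

Let $\varphi_0(z)=e^z$ and $\varphi_n(z)=\int_0^1e^{(1-\xi)z}\xi^{n-1}/(n-1)!\,d\xi$ for $n\ge1$. Let $\mathcal C$ be the linear span of the functions $\varphi_n(cz)$ with $n\ge0$ and $0\le c\le1$.

An EERK method has nodes $c_1,\dots,c_s\in[0,1]$ and coefficients $a_{ij},b_j\in\mathcal C$. Set $c_{s+1}=1$, $a_{s+1,j}=b_j$ and $\exp_i(z)=e^{c_iz}$. For a system $V'=LV+F(t,V)$, one step of size $\tau$ from $(t,V)$ returns $K_{s+1}$, where

$$
K_i=\exp_i(\tau L)V+\tau\sum_{j<i}a_{ij}(\tau L)F(t+c_j\tau,K_j),\qquad 1\le i\le s+1 .
$$

The method has *classical order $p$* if its local error is $O(\tau^{p+1})$ for each fixed smooth finite-dimensional system.

This class contains the methods of [1]. It also contains the Lawson methods with $c_j\le c_i$ whenever $a_{ij}\ne0$. These exist in every order, for example from extrapolation of Euler's method.

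## 3. The scheme and the main theorem

### Boundary stencils

Fix a polynomial degree $r$.

**Lemma 1.** There are $c_0>0$ and $H_0\in(0,1]$ with the following property. If $c_0h\le H\le H_0$, then for every $x\in\Gamma_h$ there are nodes of $\Omega_h$ within distance $2H$ of $x$ that determine a unique interpolating polynomial $\Pi_xV$, of total degree at most $r$, for each grid function $V$.

For a linear differential operator $\mathcal L$ of order at most $\sigma$ with bounded coefficients, put
$$(\mathcal L^HV)(x)=(\mathcal L\,\Pi_xV)(x),\qquad x\in\Gamma_h .$$
The nodes can be chosen so that, for $w\in C^n$ with $1\le n\le r+1$,

$$\|\mathcal L^HV\|\le CH^{-\sigma}\|V\|, \tag{3}$$

$$\|\mathcal L^HP_hw-\mathcal Lw\|\le CH^{n-\sigma}\|w\|_n\quad\text{if }\sigma\le n, \tag{4}$$

$$\|\mathcal L^HP_hw\|\le C(1+H^{n-\sigma})\|w\|_n . \tag{5}$$

The constant $C$ is independent of $h$ and $H$.

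*Proof.* By the interior cone condition there are $c_*,H_0\in(0,1]$ such that, for $H\le H_0$, the part of $\Omega$ within distance $H$ of $x$ contains a ball of radius $c_*H$. Call its centre $x_*$.

Fix points $\xi_j$ in the open unit ball that are unisolvent for degree $r$. Choose as nodes the grid points nearest to $x_*+c_*H\xi_j$. In the variable $(\,\cdot-x_*)/(c_*H)$, they lie within $M/(c_0c_*)$ of the $\xi_j$.

For large $c_0$, the Vandermonde matrix in this variable therefore has a uniformly bounded inverse. The rescaled point $x$ has modulus at most $1/c_*$. Scaling back gives $|\partial^\alpha\Pi_xV(x)|\le CH^{-|\alpha|}\|V\|$, which proves (3).

Let $\pi$ be the Taylor polynomial of $w$ at $x$ of degree $n-1$. Since $\Omega$ is Lipschitz, $w$ extends to $\mathbb R^d$ with comparable $C^n$ norm. Hence $|w-\pi|\le CH^n\|w\|_n$ at the nodes. As $\Pi_xP_h\pi=\pi$,
$$|\partial^\alpha(\Pi_xP_hw-\pi)(x)|\le CH^{n-|\alpha|}\|w\|_n\quad\text{for all }\alpha .$$
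Finally, $\partial^\alpha\pi(x)$ equals $\partial^\alpha w(x)$ for $|\alpha|<n$ and vanishes otherwise. This gives (4) and (5). ∎

In particular, for the identity operator $I$, the vector $I^HV$ is the extrapolated boundary value of $V$.

### Corrected matrix functions

For $\psi(z)=\sum_{l\ge0}\psi_lz^l\in\mathcal C$, put $\psi^{[l]}(z)=\sum_{j\ge l}\psi_jz^{j-l}$. Then

$$
\psi^{[l]}(z)=\psi_l+z\,\psi^{[l+1]}(z). \tag{6}
$$

If $\psi(z)=\varphi_n(cz)$, then $\psi^{[l]}(z)=c^l\varphi_{n+l}(cz)$. So $\psi^{[l]}\in\mathcal C$, and (H1) bounds $\psi^{[l]}(\tau A_h)$ uniformly for $0\le\tau\le T$. Define

$$
W_0[\psi]=\tau\psi^{[1]}(\tau A_h)C_h,\qquad 
W_l[\psi]=\tau\psi^{[l+1]}(\tau A_h)C_h-\psi^{[l]}(\tau A_h)D_h\quad(l\ge1).
$$

These operators are also uniformly bounded, because
$$\tau\psi^{[l+1]}(\tau A_h)C_h=\big(\psi^{[l]}(\tau A_h)-\psi_l\big)A_h^{-1}C_h .$$

For a grid function $V$ and a list $y=(y_0,\dots,y_L)$ of boundary vectors, put

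$$
\psi\langle V;y\rangle=\psi(\tau A_h)V+\sum_{l=0}^LW_l[\psi]\,y_l,\qquad 
\psi\{y\}=\sum_{l=0}^L\psi_l\,y_l .
$$

When $V$ approximates $w$, the vector $y_l$ will approximate $\tau^lBA^lw$. With exact values of $y_l$, the expressions $\psi\langle V;y\rangle$ are the building blocks of the formulas in [1].

### Two variants

We give two ways to approximate $BA^lu$ for $l\ge2$. Each has an exponent $\delta$ that determines the stencil width.

- **Variant I**, with $\delta=2m+\mu$, uses only $f,\Phi,g,g'$. For Dirichlet conditions it needs no derivative of $f$.
- **Variant II**, with $\delta=m+\mu$, uses derivatives of $f$ and $g$, as [1] does, and has narrower stencils.

For Variant II define
$$N_1[w]=f(t,w),\qquad N_{l+1}[w]=A^lf(t,w)+\mathcal DN_l[w].$$
Here $\mathcal D$ differentiates formally in $t$ and replaces $w_t$ by $Aw+f(t,w)$. For example, $N_2=Af+f_t+f_u(Aw+f)$. By induction, sufficiently smooth solutions of (1) satisfy $\partial_t^lu=A^lu+N_l[u]$. Hence

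$$
BA^lu=g^{(l)}-BN_l[u]. \tag{7}
$$

### One step

Fix the number $q\ge1$ of correction levels. Let $t=t_n$ and $\tau=k_n=t_{n+1}-t_n$. Given $U^n$, first form $y=(y_0,\dots,y_q)$. Set

$$
y_0=g(t),\qquad y_1=\tau\big(g'(t)-\Phi(t,I^HU^n,g(t))\big),
$$

and, for $2\le l\le q$ and $x\in\Gamma_h$,

$$
y_l(x)=\begin{cases}\tau^l\,\big((BA^l)^HU^n\big)(x)&\text{(Variant I)},\\[2pt]
\tau^l\,\big(g^{(l)}(t)-BN_l[\Pi_xU^n]\big)(x)&\text{(Variant II)}.\end{cases}
$$

Then, for $i=1,\dots,s+1$, compute the stage $K_i$ and its boundary datum $\beta_i$:

$$
\begin{aligned}
K_i&=\exp_i\langle U^n;y\rangle+\tau\sum_{j<i}a_{ij}\langle F_j;y^j\rangle,\\
\beta_i&=\exp_i\{y\}+\tau\sum_{j<i}a_{ij}\{y^j\}.
\end{aligned} \tag{8}
$$

For $i\le s$, the source $F_i$ and the list $y^i=(y^i_0,\dots,y^i_{q-1})$ are

$$
F_i=f(t+c_i\tau,K_i),\qquad y^i_0=\Phi(t+c_i\tau,I^HK_i,\beta_i),\qquad y^i_l=\tau^l(BA^l)^HF_i\quad(l\ge1).
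$$

Finally,

$$
U^{n+1}=K_{s+1}+D_h\big(\beta_{s+1}-g(t+\tau)\big). \tag{9}
$$

The scheme is explicit. It evaluates $f$ on the grid $s$ times, like the original method. Forming the lists $y$ and $y^i$ costs $O(\#\Gamma_h)$ operations per step.

**Theorem 1.** Assume (B) and (H0)–(H2), and let the method have classical order $p\ge1$. Choose either variant, a degree $r\ge\delta p-1$ and a constant $\Lambda>0$. Let (1) have a solution
$$u\in C([0,T];C^S),\qquad S=\max\{r+1,\ mp+\zeta\}.$$
Put $k=\max_nk_n$, and let the stencil width $H$ satisfy

$$
c_0h\le H\le H_0,\qquad k\le\Lambda H^\delta. \tag{10}
$$

Suppose that one of the following holds:

- **(a)** $q=p$, and the step sequence is arbitrary;
- **(b)** $q=p-1\ge1$, the steps are constant, and (P) holds.

Then there are $C,\rho_0>0$, independent of $h$, $H$ and the steps, such that

$$
\max_{t_n\le T}\|U^n-P_hu(t_n)\|\le C\rho,\qquad 
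\rho:=k^p+\eta_h+H^{r+1}+\|U^0-P_hu(0)\|,
$$

whenever $\rho\le\rho_0$.

In particular, take $U^0=P_hu(0)$ and $H=\max\{c_0h,(k/\Lambda)^{1/\delta}\}$. For all sufficiently small $k$, $h$ and $\eta_h$, **with no relation between $k$ and $h$**,

$$
\max_{t_n\le T}\|U^n-P_hu(t_n)\|\le C\,(k^p+\eta_h+h^{r+1}).
$$

Condition (10) restricts only the free parameter $H$. For a second-order equation with Dirichlet conditions, Variant II allows $H\asymp\max\{h,\sqrt k\}$ and $r=2p-1$. The constants depend on $r$, and no claim about practical efficiency is made here.

## 4. Two consistency lemmas

From now on, $O(\cdot)$ refers to the maximum norm unless stated otherwise. Its constants are independent of $h,H,t$ and $\tau\le\min\{1,T\}$.

**Lemma 2.** Let $\psi\in\mathcal C$, $L\ge0$, $w\in C^{mL+\zeta}$ and $y=(\tau^lBA^lw)_{l=0}^L$. Then

$$
\psi\langle P_hw;y\rangle=P_h\sum_{l=0}^L\psi_l\tau^lA^lw+\big(\psi(\tau A_h)-\psi_0\big)E_hw+O\big((\tau^{L+1}+\tau\eta_h)\|w\|_{mL+\zeta}\big).
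$$

*Proof.* Put $w_l=A^lw$, and evaluate every $\psi^{[l]}$ at $\tau A_h$. By (2),
$$A_hP_hw_l=P_hw_{l+1}-C_hBw_l+D_hBw_{l+1}+A_hE_hw_l .$$
Together with (6), this gives
$$\psi^{[l]}P_hw_l=\psi_lP_hw_l+\tau\psi^{[l+1]}\big(P_hw_{l+1}-C_hBw_l+D_hBw_{l+1}\big)+(\psi^{[l]}-\psi_l)E_hw_l .$$
Multiply by $\tau^l$ and sum over $0\le l\le L$. The sum telescopes to

$$
\begin{aligned}
\psi\langle P_hw;y\rangle={}&\sum_{l=0}^L\psi_l\tau^lP_hw_l+\sum_{l=0}^L\tau^l(\psi^{[l]}-\psi_l)E_hw_l\\
&+\tau^{L+1}\psi^{[L+1]}(P_h+D_hB)w_{L+1}.
\end{aligned}
$$

Now use (H1), (H2) and $\zeta\ge m+\mu$. ∎

Next we expand the stages formally around the exact solution. Differentiating (1) repeatedly shows that

$$
u\in C^j([0,T];C^{S-mj}),\qquad 0\le j\le p+1. \tag{11}
$$

Note that $S-m(p+1)\ge\mu$.

Fix $t$, and write $[\tau^\nu]$ for the $\nu$-th Taylor coefficient at $\tau=0$. For $1\le i\le s+1$ and $0\le\nu\le p$, define functions on $\overline\Omega$ recursively by

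$$
\begin{aligned}
\kappa_{i,\nu}&=\frac{c_i^\nu}{\nu!}A^\nu u(t)+\sum_{j<i}\sum_{l=0}^{\nu-1}(a_{ij})_l\,A^lf_{j,\nu-1-l},\\
f_{i,\nu}&=[\tau^\nu]\,f\Big(t+c_i\tau,\sum_{l=0}^{\nu}\tau^l\kappa_{i,l}\Big).
\end{aligned} \tag{12}
$$

In particular, $\kappa_{i,0}=u(t)$ and $f_{i,0}=f(t,u(t))$.

**Lemma 3.** The functions $\kappa_{i,\nu}$ and $f_{i,\nu}$ are bounded in $C^{S-m\nu}$, uniformly in $t$. Moreover,
$$\kappa_{s+1,\nu}=\partial_t^\nu u(t)/\nu!\qquad(0\le\nu\le p).$$

*Proof.* The bounds follow by induction on $\nu$. Indeed, $A$ costs $m$ derivatives, and $f_{i,\nu}$ is a polynomial in $\kappa_{i,1},\dots,\kappa_{i,\nu}$ whose coefficients are derivatives of $f$ at $(t,u(t))$.

For the identity, put $u_\nu=\partial_t^\nu u(t)/\nu!$. By (1),

$$
(\nu+1)u_{\nu+1}=Au_\nu+[\tau^\nu]f\Big(t+\tau,\sum_{l\le\nu}\tau^lu_l\Big). \tag{13}
$$

Fix $x_0\in\Omega$, and let $\mathcal Tw$ be the Taylor polynomial of $w$ at $x_0$ of degree $mp$. On the finite-dimensional space of polynomials of degree at most $mp$, consider the smooth system
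$$V'=\mathcal TAV+\mathcal Tf(\cdot,V),\qquad V(t)=\mathcal Tu(t).$$
Apply the method to it, with linear part $\mathcal TA$. Let $\hat u_\nu,\hat\kappa_{i,\nu},\hat f_{i,\nu}$ be the Taylor coefficients in $\tau$ of its exact solution, stages and stage sources. They satisfy (12) and (13) with $A,f,u(t)$ replaced by $\mathcal TA,\mathcal Tf,\mathcal Tu(t)$. Classical order $p$ gives $\hat\kappa_{s+1,\nu}=\hat u_\nu$ for $\nu\le p$.

Write $w\equiv_n\hat w$ if the derivatives of $w$ and $\hat w$ up to order $n$ agree at $x_0$. For $n\le mp$, this relation is preserved by smooth pointwise operations and by applying $\mathcal T$ to either side. If also $n\ge m$, it implies $Aw\equiv_{n-m}A\hat w$.

Induction in (12) and (13) therefore gives
$$\kappa_{i,\nu}\equiv_{m(p-\nu)}\hat\kappa_{i,\nu},\qquad f_{i,\nu}\equiv_{m(p-\nu)}\hat f_{i,\nu},\qquad u_\nu\equiv_{m(p-\nu)}\hat u_\nu .$$
Hence $\kappa_{s+1,\nu}(x_0)=u_\nu(x_0)$. The point $x_0$ was arbitrary. ∎

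## 5. Proof of Theorem 1

Put $\theta^n=U^n-R_hu(t_n)$. Steps 1–4 treat one time step, with $t=t_n$ and $\tau=k_n$, under the assumptions $\|\theta^n\|\le1$ and $\rho\le1$. Write
$$\varepsilon=\|\theta^n\|+\rho\le2 .$$
Then $U^n-P_hu(t)=\theta^n-E_hu(t)=O(\varepsilon)$.

The second condition in (10) enters only through the following consequence:

$$
\tau^jH^{-\sigma}\le\Lambda^j\qquad\text{whenever }0\le\sigma\le\delta j. \tag{14}
$$

### Step 1. Reference values

Define

$$
\bar K_i=\sum_{\nu=0}^p\tau^\nu\kappa_{i,\nu},\qquad \bar F_i=\sum_{\nu=0}^{p-1}\tau^\nu f_{i,\nu},
$$

$$
\bar y_l=\tau^lBA^lu(t)\quad(0\le l\le p),\qquad 
\bar y^i_l=\sum_{\nu=0}^{p-1-l}\tau^{l+\nu}BA^lf_{i,\nu}\quad(0\le l\le p-1).
$$

We use these full lists in both cases (a) and (b).

Apply Lemma 2 to $u(t)$ with $L=p$, and to each $f_{j,\nu}$ with $L=p-1-\nu$. The required regularity follows from Lemma 3 and $S\ge mp+\zeta$. The term containing $f_{j,\nu}$ carries the factor $\tau^{\nu+1}$, so it differs from its polynomial part by $O(\tau^{p+1}+\tau\eta_h)$. Collecting powers of $\tau$ by (12), we obtain

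$$
\begin{aligned}
\exp_i\langle P_hu(t);\bar y\rangle+\tau\sum_{j<i}a_{ij}\langle P_h\bar F_j;\bar y^j\rangle
&=P_h\bar K_i+(e^{c_i\tau A_h}-I)E_hu(t)+O(\tau\rho),\\
\exp_i\{\bar y\}+\tau\sum_{j<i}a_{ij}\{\bar y^j\}&=B\bar K_i .
\end{aligned} \tag{15}
$$

Taylor's theorem, Lemma 3 and (11) also give, in the norm of $C^\mu$,

$$
f(t+c_i\tau,\bar K_i)=\bar F_i+O(\tau^p),\qquad \bar K_{s+1}=u(t+\tau)+O(\tau^{p+1}). \tag{16}
$$

### Step 2. The boundary vectors of the solution

We claim that

$$
y_l-\bar y_l=O(\tau\varepsilon),\qquad 0\le l\le q. \tag{17}
$$

By (3) and (4),

$$
H^{|\alpha|}\,\big|\partial^\alpha(\Pi_xU^n-u(t))(x)\big|\le C\varepsilon,\qquad |\alpha|\le r+1,\quad x\in\Gamma_h. \tag{18}
$$

For $l=0$, the difference in (17) is zero. For $l=1$, we have $\bar y_1=\tau(g'-\Phi(t,u,g))$, so (17) follows from (B) and (18). Now let $l\ge2$.

*Variant I.* The order of $BA^l$ is at most
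$$ml+\mu\le(2m+\mu)(l-1)=\delta(l-1)\le r+1 .$$
By (18) and (14), $\|y_l-\bar y_l\|\le C\tau^lH^{-ml-\mu}\varepsilon\le C\tau\varepsilon$.

*Variant II.* Say that an expression in $w$ has *weight at most $\sigma$* if each of its components is a finite sum of terms
$$c(t,x,w)\,\partial^{\alpha_1}w_{i_1}\cdots\partial^{\alpha_J}w_{i_J},\qquad J\ge0,\quad |\alpha_j|\ge1,\quad \sum_j|\alpha_j|\le\sigma,$$
with $c$ smooth. A space derivative raises the weight by at most $1$, and $\mathcal D$ raises it by at most $m$. Thus $N_l$ has weight at most $m(l-1)$.

It follows that $BN_l$ is a combination, with bounded coefficients, of expressions of weight at most
$$\sigma=m(l-1)+\mu\le\delta(l-1)\le r+1 .$$
Regard $H^\sigma BN_l[w](x)$ as a function of the scaled derivatives $H^{|\alpha|}\partial^\alpha w(x)$, $|\alpha|\le\sigma$. Only nonnegative powers of $H$ occur in this function. It is therefore Lipschitz on bounded sets, uniformly for $H\le1$. By (7), (18) and (14),
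$$\|y_l-\bar y_l\|\le C\tau^lH^{-\sigma}\varepsilon\le C\tau\varepsilon .$$
This proves (17).

### Step 3. The stages

We prove by induction on $i\le s$ that

$$
F_i-P_h\bar F_i=O(\varepsilon),\qquad y^i_l-\bar y^i_l=O(\varepsilon)\quad(0\le l\le q-1). \tag{19}
$$

Let $i\le s+1$, and suppose that (19) holds for all earlier stages. Subtract (15) from (8). Using (17) and the boundedness of the operators $W_l$, we get

$$
\begin{aligned}
K_i-P_h\bar K_i&=e^{c_i\tau A_h}\theta^n-E_hu(t)-d_i+O(\tau\varepsilon),\\
\beta_i-B\bar K_i&=-d_i'+O(\tau\varepsilon).
\end{aligned} \tag{20}
$$

In case (a), $d_i=0$ and $d'_i=0$. In case (b), these terms come from the last entries of the reference lists, which the scheme omits:

$$
\begin{aligned}
d_i&=\tau^p\Big(W_p[\exp_i]\,BA^pu(t)+\sum_{j<i}W_{p-1}[a_{ij}]\,BA^{p-1}f(t,u(t))\Big),\\
d_i'&=\tau^p\Big((\exp_i)_p\,BA^pu(t)+\sum_{j<i}(a_{ij})_{p-1}\,BA^{p-1}f(t,u(t))\Big).
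\end{aligned} \tag{21}
$$

They are $O(\tau^p)$. So in both cases the two differences in (20) are $O(\varepsilon)$. In particular, $K_i$ and $\beta_i$ stay in fixed bounded sets.

Now let $i\le s$. The local Lipschitz continuity of $f$ and (16) give the first estimate in (19).

For the second, consider first $l=0$. For $\nu\le p-1$, apply (4) to $\kappa_{i,\nu}\in C^{r+1-m\nu}$. By (14),
$$\tau^\nu\|I^HP_h\kappa_{i,\nu}-\kappa_{i,\nu}\|\le C\tau^\nu H^{r+1-m\nu}\le CH^{r+1}.$$
The corresponding term with $\nu=p$ is $O(\tau^p)$. With (3) and (20), this gives $I^HK_i-\bar K_i=O(\varepsilon)$ on $\Gamma_h$. By (B) and (16),
$$y^i_0=\Phi(t+c_i\tau,\bar K_i,B\bar K_i)+O(\varepsilon)=B\bar F_i+O(\varepsilon)=\bar y^i_0+O(\varepsilon).$$

For $1\le l\le q-1$, put $\mathcal L=BA^l$. Its order is at most $\sigma=ml+\mu\le\delta l$. We have

$$
\begin{aligned}
y^i_l-\bar y^i_l={}&\tau^l\mathcal L^H(F_i-P_h\bar F_i)
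+\sum_{\nu=0}^{p-1-l}\tau^{l+\nu}(\mathcal L^HP_h-\mathcal L)f_{i,\nu}\\
&+\sum_{\nu=p-l}^{p-1}\tau^{l+\nu}\mathcal L^HP_hf_{i,\nu}.
\end{aligned}
$$

The first term is $O(\varepsilon)$ by (3) and (14). For the two sums we use $f_{i,\nu}\in C^{r+1-m\nu}$ and
$$\tau^{l+\nu}H^{r+1-m\nu-\sigma}\le CH^{r+1},$$
which follows from (14).

In the first sum, $\sigma\le r+1-m\nu$, because $m(l+\nu)+\mu\le\delta p\le r+1$. So (4) bounds each of its terms by $CH^{r+1}$. In the second sum, $l+\nu\ge p$, so (5) bounds each term by $C(\tau^p+H^{r+1})$.

This completes the induction. Hence (20) holds for $i=s+1$ as well.

### Step 4. The error recursion

Insert (20) with $i=s+1$ into (9), and use (16):
$$U^{n+1}-P_hu(t+\tau)=e^{\tau A_h}\theta^n-E_hu(t)-\omega^n+O(\tau\varepsilon),\qquad \omega^n:=d_{s+1}+D_hd'_{s+1}.$$
By (H2) and (11), $E_h(u(t+\tau)-u(t))=O(\tau\eta_h)$. Therefore

$$
\theta^{n+1}=e^{k_nA_h}\theta^n-\omega^n+O\big(k_n(\|\theta^n\|+\rho)\big). \tag{22}
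$$

In case (a), $\omega^n=0$.

### Step 5. The omitted terms in case (b)

Put $J_h=A_h^{-1}C_h-D_h$, which is uniformly bounded. For $l\ge1$, (6) gives
$$W_l[\psi]+\psi_lD_h=kA_h\,\psi^{[l+1]}(kA_h)\,J_h .$$
Since $p-1\ge1$, this applies to all terms in (21). With $b=\sum_jb_j$, we get $\omega^n=k^p\,kA_h\Psi(t_n)$, where
$$\Psi(t)=\varphi_{p+1}(kA_h)J_hBA^pu(t)+b^{[p]}(kA_h)J_hBA^{p-1}f(t,u(t)).$$
By (6), $kA_h\Psi$ is uniformly bounded. So are $\Psi$ and $\Psi'$, because $u\in C^1([0,T];C^{mp+\mu})$ by (11).

Let $Q_j=kA_h\sum_{i=1}^je^{ikA_h}$. Summation by parts gives

$$
\begin{aligned}
\sum_{j=0}^{n-1}e^{jkA_h}kA_h\Psi(t_{n-1-j})={}&kA_h\Psi(t_{n-1})+Q_{n-1}\Psi(0)\\
&+\sum_{j=1}^{n-2}Q_j\big(\Psi(t_{n-1-j})-\Psi(t_{n-2-j})\big).
\end{aligned}
$$

By (P), the right-hand side is uniformly bounded. Hence

$$
\Big\|\sum_{j<n}e^{(t_n-t_{j+1})A_h}\omega^j\Big\|\le Ck^p. \tag{23}
$$

### Step 6. Conclusion

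We have $\|\theta^0\|\le C\rho$. Suppose that $\|\theta^j\|\le1$ for all $j<n$. Solving (22) and using (H1) and (23) gives
$$\|\theta^n\|\le C_1\rho+C_1\sum_{j<n}k_j\|\theta^j\|,$$
and the same holds for all smaller indices. The discrete Gronwall lemma yields $\|\theta^n\|\le C_1e^{C_1T}\rho$.

Choose $\rho_0\le1$ with $C_1e^{C_1T}\rho_0\le1$. Then $\|\theta^n\|\le1$, and the bound holds for all $t_n\le T$ by induction. Finally,
$$\|U^n-P_hu(t_n)\|\le\|\theta^n\|+C\eta_h\le C\rho .$$

The particular choice of $H$ satisfies (10) for small $h$ and $k$. It gives $H^{r+1}\le C(h^{r+1}+k^p)$, since $r+1\ge\delta p$. ∎

## 6. Examples

For the three-point Dirichlet–Neumann scheme in [1], one has $\varepsilon_h=O(h)$ and $\eta_h=O(h^2)$. The bounds in [1] contain a term $h$ or $kh$, whereas Theorem 1 gives $O(k^p+h^2)$.

The hypotheses can also be checked directly in every dimension.

**Corollary.** Let $A=\Delta$ with Dirichlet conditions on a bounded Lipschitz domain, and let $u\in C([0,T];C^{2p+4})$. Use the Shortley–Weller difference scheme, any EERK method of classical order $p$, and Variant II with $q=p$, $r=2p-1$ and $H=\max\{c_0h,\sqrt k\}$. Start from $U^0=P_hu(0)$. Then the error is $O(k^p+h^2)$ for arbitrary step sequences, with no relation between $k$ and $h$.

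*Proof.* Here $\Omega_h=\Omega\cap h\mathbb Z^d$ and $D_h=0$. In each coordinate direction the scheme uses the three-point second difference, with an arm shortened where it first meets $\partial\Omega$. The cone condition gives (H0).

The matrix $A_h$ has nonnegative off-diagonal entries, $C_h\ge0$, and $A_h\mathbf 1+C_h\mathbf 1=0$. Hence $\|e^{tA_h}\|\le1$.

Choose $R$ so that $v=(R^2-|x|^2)/(2d)$ is positive on $\overline\Omega$. The scheme is exact on quadratics, so $-A_hP_hv\ge\mathbf 1$. Thus $-A_h$ is a nonsingular M-matrix, and
$$-A_h^{-1}\ge0,\qquad\|A_h^{-1}\|\le\max v,\qquad\|A_h^{-1}C_h\|=1 .$$

At a node with a shortened arm, the truncation error is $O(h)$ and $C_h\mathbf 1\ge h^{-2}$. At other nodes it is $O(h^2)$. So, componentwise,
$$|A_hE_hw|\le C\|w\|_4\,(h^2\mathbf 1+h^3C_h\mathbf 1).$$
Applying $-A_h^{-1}$ gives (H2) with $\zeta=4$ and $\eta_h=O(h^2)$. Now apply Theorem 1(a). ∎

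## 7. An order barrier for corrections that use only the data

A *data-only correction* adds vectors to the stages and to the update of the method. These vectors may depend in any way on $k,h,n,A,f,g$, but not on the initial value or the numerical solution. The Dirichlet corrections with $q=1$ in [1] and $q=2$ in [2] are of this kind.

The defects in the stiff quadrature conditions of [6] are
$$\chi_\nu(z)=\sum_ib_i(z)\frac{c_i^{\nu-1}}{(\nu-1)!}-\varphi_\nu(z),\qquad\nu\ge1 .$$

Put $G(x)=x(1-x)$, and consider on $(0,1)$ the system

$$
v_t=v_{xx},\qquad w_t=w_{xx}+\frac{G(x)}{\sin\pi x}\,v,\qquad v=w=0\ \text{ at }x=0,1. \tag{24}
$$

Its coefficient is smooth on $[0,1]$. Take $A$ to be the second derivative in each component, and $f$ the coupling term. Discretize by the three-point scheme with $1/h\in\mathbb N$, and use constant steps and exact initial values.

**Theorem 2.** Let the method have classical order $p$. Suppose that $\chi_\nu\not\equiv0$ for some $\nu\le p-1$, and let $j$ be the least such $\nu$. There are two smooth solutions of (24) and constants $c,k_*>0$ with the following property.

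Let $k\le k_*$, and let $h$ be sufficiently small, depending on $k$. For every data-only correction and every $n$ with $t_{n+1}\le T$, the error for one of the two solutions is at least $ck^{j+1}$ at $t_n$ or at $t_{n+1}$.

Every Lawson method has $\chi_1\not\equiv0$. Indeed, as $z\to-\infty$, the sum $\sum_ib_i(z)$ approaches a constant exponentially fast, while $\varphi_1(z)\sim-1/z$. So data-only corrections cannot give a Lawson method an order above two uniformly in $h$, whereas Theorem 1 gives order $p$.

Theorem 2 also shows that the assumption $\sum_ib_i=\varphi_1$ in [2] is necessary for obtaining local order three from the data alone on this class of problems.

*Proof.* The first solution is zero. The second is
$$v=e^{-\pi^2t}\sin\pi x,\qquad w=e^{-\pi^2t}\big(w_0(x)+\gamma t\sin\pi x\big),\qquad\gamma=2\int_0^1G\sin\pi x\,dx,$$
where $w_0''+\pi^2w_0=\gamma\sin\pi x-G$ and $w_0(0)=w_0(1)=0$. This boundary value problem has a smooth solution, because its right-hand side is orthogonal to $\sin\pi x$.

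Since (24) is linear, the corrections cancel in the difference of the two numerical solutions. That difference is the uncorrected method applied to the second solution. It therefore suffices to bound the error of the uncorrected method from below. The semidiscrete solution is within $O(h^2)$ of the exact one, so we may measure the error against it.

Let $A_h$ now denote the scalar three-point matrix. Let $\lambda_h\in[-\pi^2,-4]$ be its eigenvalue on $\sin\pi x$. The method reproduces the semidiscrete $v$-component exactly, also at the stages. By the variation-of-constants formula, the error $\theta^n$ in the $w$-component satisfies
$$\theta^{n+1}=e^{kA_h}\theta^n+e^{\lambda_ht_n}\omega,\qquad \omega=k\sum_{\nu\ge j}(k\lambda_h)^{\nu-1}\chi_\nu(kA_h)P_hG .$$
As $\|e^{kA_h}\|\le1$, it follows that

$$
\|\theta^n\|+\|\theta^{n+1}\|\ge e^{-\pi^2T}\|\omega\|. \tag{25}
$$

We have $\|\chi_\nu(kA_h)\|\le C/(\nu-1)!$. Classical order $p\ge j+1$ gives $\chi_j(0)=\chi_{j+1}(0)=0$. Also $A_hP_hG=-2\cdot\mathbf 1$. Applying (6) to the terms $\nu=j$ and $\nu=j+1$, we obtain

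$$
\omega=-2k^{j+1}\lambda_h^{j-1}\,\psi(kA_h)\mathbf 1+O(k^{j+2}),\qquad\psi=\chi_j^{[1]}\not\equiv0 . \tag{26}
$$

It remains to bound $\|\psi(kA_h)\mathbf 1\|$ from below. Put $\sigma(\xi)=e^{-\xi^2}\psi(-\xi^2)$. This function is continuous, has Gaussian decay and is not identically zero. Define
$$Y(X)=\frac2\pi\int_0^\infty\sigma(\xi)\frac{\sin\xi X}{\xi}\,d\xi .$$
Then $Y'$ is a multiple of the cosine transform of $\sigma$, so $Y(X)\ne0$ for some $X>0$. Fix such an $X$.

On the grid,
$$\mathbf 1=\sum_{l\text{ odd},\ l<1/h}2h\cot(l\pi h/2)\,\sin l\pi x .$$
The coefficients are bounded by $4/(l\pi)$ and converge to this value as $h\to0$. The eigenvalue of $A_h$ on $\sin l\pi x$ is at most $-4l^2$ and converges to $-l^2\pi^2$.

Fix $k<X^{-2}$, and choose grid points $x_h\to X\sqrt k$. By dominated convergence,
$$\lim_{h\to0}\big(e^{kA_h}\psi(kA_h)\mathbf 1\big)(x_h)=\sum_{l\text{ odd}}\frac4{l\pi}\,\sigma(l\pi\sqrt k)\sin(l\pi\sqrt k\,X).$$
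The right-hand side is a midpoint Riemann sum for $Y(X)$ with spacing $2\pi\sqrt k$. It tends to $Y(X)$ as $k\to0$.

Since $\|e^{kA_h}\|\le1$, we conclude that $\|\psi(kA_h)\mathbf 1\|\ge|Y(X)|/2$ for all small $k$ and all $h$ sufficiently small depending on $k$. Together with (25) and (26), this proves the theorem. ∎
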